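# Which finite structures keep the zero–one law under random expansion?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah gave sufficient conditions for a sequence of finite structures to keep the first-order zero–one law when random relations of density $N^{-\gamma+o(1)}$ are added. We give a necessary and sufficient condition, for arbitrary deterministic or random structures in a countable vocabulary. The condition is inherited by the expansions and yields quantifier elimination. Applications include Shelah–Spencer laws over finite fields and hypercubes.

## 1. Introduction

### Previous results

Shelah and Spencer [SS] proved the zero–one law for $G(n,n^{-\alpha})$ with $\alpha$ irrational. Baldwin and Shelah [BS] connected it with Hrushovski's predimension constructions, and Baldwin [B] treated a built-in successor relation.

To my knowledge, the most general theorem on adding sparse random relations to a given structure is Shelah's [Sh, §§1–3]. It assumes:

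- a locally finite relational vocabulary;
- that each primitive extension $A<B$ of finite structures has $N^{\alpha(A,B)+o(1)}$ copies over every copy of $A$, where $\alpha(A,B)>0$;
- an extension property for bounded closures, called semi-niceness;
- an irrationality condition on the exponents.

The expansion is then again polynomial and semi-nice. This gives quantifier elimination and, under a completeness assumption, the zero–one law.

Other work includes Lynch's sufficient condition for uniformly random expansions [L], results on product structures [DGH] and bounded-degree structures [K], and the recent analysis of percolated tori [MiS]. These give sufficient conditions or treat particular structures. We determine exactly which sequences of structures work.

### Random expansions

A *base sequence* $(M_n)$ consists of random, possibly deterministic, structures in a countable relational vocabulary. Functions are represented by their graphs. The universe of $M_n$ is $[N]$, where $N=N_n\to\infty$. "A.a.s." means with probability tending to 1.

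Fix a countable set $\Gamma\subseteq[0,\infty)$ that is closed under addition and contains a positive number. The basic example is $\Gamma_\alpha=\{\alpha,2\alpha,\dots\}$ for $\alpha>0$. Including $0$ allows dense relations.

A *binomial $\Gamma$-expansion* adds finitely many relations $R_i$ of positive arity. Each tuple belongs to $R_i$ independently of everything else, with probability
$$p_i=N^{-\gamma_i+o(1)},\qquad \gamma_i\in\Gamma,\qquad 1-p_i=N^{-o(1)}.$$

We also use a more general model, which allows symmetric relations and the weak dependence considered in [Sh]. Take finitely many new symbols, of arities between $1$ and $\rho$. A *site* is a nonempty set of at most $\rho$ elements. Its *state* records which new atomic statements hold, among those whose entries make up exactly that site.

Give each isomorphism type of state $t$ a weight $w(t)\in\Gamma\cup\{0,\infty\}$. If $0\notin\Gamma$, require each site to have exactly one possible state of weight $0$. A random expansion is a *$\Gamma$-expansion* if, for some $\eta_n\to0$ and some ordering of the sites,
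$$N^{-w(t)-\eta_n}\le \Pr(\text{site } e\text{ has state }t\mid M_n,\text{ earlier states})\le N^{-w(t)+\eta_n}. \tag{1}$$
Binomial $\Gamma$-expansions are of this kind. So is any binomial $\Gamma$-expansion of a $\Gamma$-expansion, since the weights add.

As in [Sh], one may also draw smaller sites first and let weights depend on the finite diagram already present on a site. Such a model is definable in a $\Gamma$-expansion: draw one state for every possible diagram, and use the one indexed by the actual diagram.

### New results

Let $\mathrm{FO}_\Gamma$ be first-order logic with the additional quantifiers "there are at least $N^\gamma$ tuples $x$ such that", for positive $\gamma\in\Gamma$. A *base formula* is an $\mathrm{FO}_\Gamma$-formula in the vocabulary of $M_n$. Variables may be tuples.

For a formula $\varphi(x;y)$, let $W_n(\varphi,\gamma,\varepsilon)$ be the event that some $b$ satisfies
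$$\max(1/\varepsilon,N^{\gamma-\varepsilon})\le|\varphi(M_n;b)|\le N^{\gamma+\varepsilon}.$$
Consider three conditions on the base sequence.

- **(Z)** The probability of every base sentence tends to $0$ or $1$.
- **(G)** For every base formula $\varphi$ and every $\gamma\in\Gamma$, there is $\varepsilon>0$ with $\Pr W_n(\varphi,\gamma,\varepsilon)\to0$.
- **(A)** If $0\in\Gamma$, then $\Pr(1\le|\varphi(M_n)|\le m)\to0$ for every $m$ and every base formula $\varphi$ with one free variable.

The gap condition (G) says that unbounded definable sets avoid the sizes $N^{\gamma+o(1)}$.

**Theorem 1.** *For every base sequence, the following are equivalent.*

1. *Every binomial $\Gamma$-expansion satisfies the first-order zero–one law.*
2. *The base sequence satisfies (Z), (G) and (A).*
3. *Every $\Gamma$-expansion, viewed as a base sequence, satisfies (Z), (G) and (A).*

*If the base is deterministic and (Z) or (G) fails, then in some binomial $\Gamma$-expansion the probability of some first-order sentence has lower limit $0$ and upper limit $1$.*

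Call a formula *existential* if it has the form $\exists z\,\theta$, where $\theta$ is a Boolean combination of base formulas and new atomic formulas. Two formulas are *a.a.s. equivalent* if a.a.s. they agree on all tuples.

**Theorem 2.** *Assume (G), and take any $\Gamma$-expansion.*

*(a) Every first-order formula is a.a.s. equivalent to a Boolean combination of existential formulas.*

*(b) If (A) holds, every first-order sentence is a.a.s. equivalent to a base sentence.*

*The equivalent formulas depend on the expansion only through its weights.*

Thus Shelah's preservation theorem needs neither semi-niceness, nor local finiteness, nor polynomial extension counts. Moreover, the condition that replaces them is necessary.

Necessity refers to all new vocabularies and all $o(1)$ terms together. A particular expansion can obey the law when (G) fails; see [MiS] for examples. Remark 8 weakens (G) for a fixed vocabulary, in the manner of Shelah's irrationality condition.

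The sufficiency proof combines the closure method of [SS, BS] with Hrushovski's coarse dimension [H]. The necessity proof uses the idea of coding small relations by random parameters, from [KS, SS].

## 2. Three counting estimates

Fix a $\Gamma$-expansion. A *pattern* is a list $(t_1,\dots,t_k)$ of states of finite weight, with $k\ge1$ and $t_j$ a state on $[\ell_j]$. Write $w_J=\sum_{j\in J}w(t_j)$ and $w=w_{[k]}$.

A *configuration* is a list $(u_1,\dots,u_k)$, where $u_j$ is an $\ell_j$-tuple of distinct elements and the $k$ underlying sites are distinct. It is *realized* if each $u_j$ has state $t_j$.

For a set $X$ of configurations, let $X^+$ be its set of realized members. For $J\subseteq[k]$, a *$J$-fibre* of $X$ is obtained by fixing $(u_j)_{j\in J}$. Let $\Delta_J(X)$ be the largest size of such a fibre, so that $\Delta_\varnothing(X)=|X|$.

**Lemma 3.** *Fix a pattern, a base formula $\varphi(x;y)$, and numbers $s\ge0$ and $\varepsilon>0$. A.a.s. the following hold for every $b$, where $X$ is the set of configurations satisfying $\varphi(x;b)$.*

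*(a) If $|X|\le N^{w-\varepsilon}$, then $X^+$ does not contain $m=\lfloor |y|/\varepsilon\rfloor+1$ configurations of which no two share a site.*

*(b) If $\Delta_J(X)\le N^{s+w-w_J}$ for all $J$, then $|X^+|\le N^{s+\varepsilon}$.*

*(c) If $|X|\ge N^{w+2\varepsilon}$ and $\Delta_J(X)\le N^{w-w_J+\varepsilon}$ for all $J\ne\varnothing$, then $|X^+|\ge|X|N^{-w-\varepsilon}$.*

*Proof.* Condition on $M_n$. It suffices to bound each failure probability by $o(N^{-|y|})$, uniformly in $M_n$ and $b$. Note that $m\varepsilon>|y|$. By (1), the probability that given distinct sites have given states is at most the product of the corresponding numbers $N^{-w(t)+\eta_n}$.

(a) The expected number of such $m$-tuples is at most $N^{-m\varepsilon+o(1)}$.

(b) Expand $\mathbb E|X^+|^m$ by choosing $m$ configurations successively. At each step, let $J$ be the set of positions whose sites have already occurred. There are at most $(km\rho!)^{|J|}\Delta_J(X)$ choices with this $J$. Their new sites contribute a factor at most $N^{-w+w_J+k\eta_n}$. Hence $\mathbb E|X^+|^m\le N^{ms+o(1)}$. Markov's inequality gives failure probability at most $N^{-m\varepsilon+o(1)}$.

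(c) Assign to each site a position in $[k]$ and an ordering of its elements. By averaging, some assignment is respected by a subfamily $X'\subseteq X$ with $|X'|\ge(k\rho!)^{-k}|X|$. In $X'$, each site has only one desired state.

By (1) and sequential coupling, the indicators of these desired states dominate independent indicators, with probability $q_j=N^{-w(t_j)-\eta_n}$ in position $j$. Let $Y$ count the members of $X'$ all of whose independent indicators equal 1. Then $Y\le|X^+|$ and
$$\mu:=\mathbb EY=|X|N^{-w-o(1)}.$$
Janson's inequality [JLR, Theorem 2.14] gives $\Pr(Y\le\mu/2)\le\exp(-\mu^2/8\overline\Delta)$. Here $\overline\Delta$ sums the joint success probabilities over ordered pairs sharing a site, including equal pairs. We have
$$\overline\Delta\le\mu\sum_{J\neq\varnothing}\Delta_J(X)\prod_{j\notin J}q_j\le2^kN^\varepsilon\mu .$$
The failure probability is therefore at most $\exp(-N^{\varepsilon-o(1)})$. ∎

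## 3. Limit structures and dimension

Assume (G) in Sections 3 and 4. List the following countably many events, each of which holds a.a.s.:

- the conclusions of Lemma 3, for rational $s$ and $\varepsilon$;
- the complement of $W_n(\varphi,\gamma,\varepsilon)$, for each $\varphi,\gamma$ and one $\varepsilon$ supplied by (G);
- the absence of states of infinite weight;
- the complements of the events in (A), when (A) is assumed.

Take any sequence of expanded structures whose $j$th member has index $n_j\ge j$ and satisfies the first $j$ events. Name every $\mathrm{FO}_\Gamma$-formula of the expanded vocabulary by a predicate, and take a nonprincipal ultraproduct. We call the result a *limit structure*. Its language is countable, so it is $\aleph_1$-saturated. All parameter sets below are countable.

For a definable set $X$, let $\delta(X)$ be the ultralimit of $\log_N|X|$. For a finite tuple $a$, put
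$$\delta(a/B)=\inf\{\delta(X):a\in X,\ X\text{ defined over }B\text{ by a base formula}\}.$$
Define $\delta^+(a/B)$ in the same way using all formulas. Then $0\le\delta^+(a/B)\le\delta(a/B)$. The notation $\operatorname{tp}$ and $\operatorname{acl}$ always refers to base formulas.

We need four standard facts about coarse dimension; compare [H]. They hold for $\delta$ with base formulas, and for $\delta^+$ with all formulas.

**(D1)** *The value $\delta(a/B)$ is determined by the formulas true of $aB$, in the same way in all limit structures.*

Fix a positive $\alpha\in\Gamma$ and let $\Theta=\mathbb Q_{>0}\alpha$. For $r=j\alpha/k\in\Theta$, the statement $|\varphi(\cdot\,;y)|\ge N^r$ is expressible: it says that the $k$th Cartesian power has at least $N^{j\alpha}$ elements. Since $\Theta$ is dense in $(0,\infty)$, these statements determine the dimension of a nonempty definable set.

**(D2)** *If $\delta(a/Bb)<t$, there are a formula $\chi(x;y,z)$ and a tuple $c$ from $B$ such that $\chi(a;b,c)$ holds and every set $\chi(\cdot\,;b',c')$, in every limit structure, has dimension less than $t$.*

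Choose $\psi(x;b,c)$ true of $a$ and $r\in\Theta$ with $\delta(\psi(\cdot\,;b,c))<r<t$. Conjoin $\psi$ with $|\psi(\cdot\,;y,z)|<N^r$.

**(D3)** $\delta(ab/B)=\delta(a/Bb)+\delta(b/B)$.

The inequality $\le$ follows from (D2) by counting fibres. Conversely, let $X\ni ab$ be definable over $B$. If $r\in\Theta$ and $r<\delta(a/Bb)$, the $B$-definable set $\{y:|X_y|\ge N^r\}$ contains $b$. Thus $\delta(X)\ge r+\delta(b/B)$. If $\delta(a/Bb)=0$, use the projection of $X$ instead.

In particular, $\delta(a/\operatorname{acl}B)=\delta(a/B)$.

**(D4)** *If a family of $B$-definable sets is closed under finite intersections and all its members have dimension at least $t\ge0$, then its intersection contains some $a$ with $\delta(a/B)\ge t$.*

No member is covered by finitely many sets of dimension less than $t$, so saturation applies.

For a base-definable set $X$ of configurations, let $\delta_J(X)$ be the ultralimit of $\log_N\Delta_J(X)$. This is the largest dimension of a $J$-fibre. Condition (G) and Lemma 3 give the following in every limit structure.

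- **(P0)** No infinite base-definable set has dimension in $\Gamma$.
- **(P1)** If $\delta(X)<w$, then $X^+$ has no infinite subfamily in which no two members share a site. If $X$ is also defined without parameters, then $X^+=\varnothing$.
- **(P2)** $\delta(X^+)\le\max_J(\delta_J(X)-w+w_J)$.
- **(P3)** If $\delta(X)>w$ and $\delta_J(X)\le w-w_J$ for all $J\ne\varnothing$, then $\delta(X^+)\ge\delta(X)-w$.

## 4. Proof of Theorem 2

An *edge* is a site whose state has positive weight. For a finite set $E$ of sites, $w(E)$ is its total weight. Inside a dimension, $E$ stands for a tuple enumerating $\bigcup E$. A site is *outside* $C$ if it is not contained in $C$.

Call a countable set $C$ *closed* if $C=\operatorname{acl}C$ and
$$\delta(E/C)\ge w(E)\quad\text{for every finite set $E$ of edges outside }C.$$

**Lemma 4.** *If $E$ is a set of edges contained in a finite tuple $x$, then for every $B$,*
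$$\delta^+(x/B)\le\max_{F\subseteq E}\bigl(\delta(x/BF)-w(E\setminus F)\bigr). \tag{2}$$
*If $C$ is closed and $E$ is a finite set of edges outside $C$, then for every finite tuple $a$,*
$$\delta^+(a/C)\le\delta(aE/C)-w(E). \tag{3}$$

*Proof.* The case $E=\varnothing$ is clear. Otherwise regard $E$ as a realized configuration. Given $\varepsilon>0$, (D2) yields a set $X$ of configurations, base-definable over $B$ and containing this one, with $\delta_F(X)\le\delta(E/BF)+\varepsilon$ for all $F\subseteq E$. By (P2),
$$\delta^+(E/B)\le\max_F\bigl(\delta(E/BF)-w(E\setminus F)\bigr).$$
Add $\delta^+(x/BE)\le\delta(x/BE)$ and use (D3) to obtain (2).

For (3), take $x=aE$ and $B=C$. Then $\delta(x/CF)=\delta(x/C)-\delta(F/C)\le\delta(x/C)-w(F)$. ∎

The next lemma is the only place where (P0) is used. A type can have dimension in $\Gamma$ even though no infinite definable set does, so equality must be allowed in the hypothesis.

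**Lemma 5.** *Let $C=\operatorname{acl}C$, let $x$ be a finite tuple, and let $\Lambda$ be a set of sites contained in $x$ and outside $C$. Prescribe for each $e\in\Lambda$ a state of weight $w(e)\in\Gamma$. Suppose that*
$$\delta(J/C)\ge w(J)\quad\text{for all }J\subseteq\Lambda.$$
*Then there is $x'$ with $\operatorname{tp}(x'/C)=\operatorname{tp}(x/C)$ whose corresponding sites have the prescribed states, and*
$$\delta^+(x'/C)\ge\delta(x/C)-w(\Lambda).$$

*Proof.* We use induction on $|\Lambda|$. The empty case follows from (D4).

For $J\subseteq\Lambda$, put
$$\operatorname{ex}(J)=\delta(J/C)-w(J),\qquad \bar J=\{e\in\Lambda:e\subseteq\operatorname{acl}(CJ)\}.$$
Then $0\le\operatorname{ex}(\bar J)\le\operatorname{ex}(J)$. Among the nonempty sets $I=\bar I$ that minimize $\operatorname{ex}$, choose one minimal under inclusion. Thus
$$\operatorname{ex}(J)\ge\operatorname{ex}(I)\quad\text{for every nonempty }J\subseteq\Lambda. \tag{4}$$

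Enumerate $I$ as a configuration $u$ for the prescribed pattern, and let $\varnothing\ne J\subseteq I$. If $\bar J=I$, then $u$ is algebraic over $CJ$. Otherwise $\operatorname{ex}(J)\ge\operatorname{ex}(\bar J)>\operatorname{ex}(I)$, which says that
$$\delta(u/CJ)<w(I)-w(J).$$
In the first case choose a formula true of $u$ whose $J$-fibres have bounded finite size. In the second case use (D2). Intersecting, we get a set $X_0\ni u$ of configurations, base-definable over $C$, with
$$\delta_J(X_0)\le w(I)-w(J)\quad\text{for all nonempty }J\subseteq I.$$

Let $X$ be base-definable over $C$, with $u\in X\subseteq X_0$. It is infinite because $C=\operatorname{acl}C$. Also $\delta(X)\ge\delta(u/C)\ge w(I)\in\Gamma$. By (P0), $\delta(X)>w(I)$. Hence (P3) gives $\delta(X^+)\ge\operatorname{ex}(I)$.

Apply (D4) to these sets $X^+$. We obtain a realized configuration $u'$ with
$$\operatorname{tp}(u'/C)=\operatorname{tp}(u/C),\qquad\delta^+(u'/C)\ge\delta(u/C)-w(I).$$
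By saturation, we may replace $x$ by a tuple of the same type over $C$ so that $u=u'$.

Put $C_1=\operatorname{acl}(Cu)$. The sites of $\Lambda\setminus I$ are outside $C_1$, since $I=\bar I$. For $J\subseteq\Lambda\setminus I$, (4) gives
$$\delta(J/C_1)-w(J)=\operatorname{ex}(I\cup J)-\operatorname{ex}(I)\ge0.$$
Induction gives $x'$ with $\operatorname{tp}(x'/C_1)=\operatorname{tp}(x/C_1)$, with the remaining prescribed states, and with
$$\delta^+(x'/C_1)\ge\delta(x/Cu)-w(\Lambda\setminus I).$$
The entries of $u$ are unchanged in $x'$. Therefore
$$\delta^+(x'/C)\ge\delta^+(x'/C_1)+\delta^+(u/C)\ge\delta(x/C)-w(\Lambda).\qquad∎$$

Call an existential formula $\psi(x;y)$ *finitary* if $\psi(\cdot\,;b)$ is finite for every $b$ in every limit structure. Let $\operatorname{cl}B$ consist of the entries of all solutions of finitary formulas with parameters in $B$.

**Lemma 6.** *The set $\operatorname{cl}B$ is closed and contains $B$.*

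*Proof.* The set $D=\operatorname{cl}B$ is countable and contains $B$. Finitary formulas are closed under projection and composition, so $\operatorname{cl}D=D$. An algebraic base formula becomes finitary when conjoined with a bound on its number of solutions. Hence $\operatorname{acl}D=D$.

Suppose that $E$ is a minimal finite set of edges outside $D$ with $\delta(E/D)<w(E)$. For every $F\subsetneq E$,
$$\delta(E/DF)=\delta(E/D)-\delta(F/D)<w(E\setminus F).$$
By (D2), the configuration $E$ satisfies a base formula $\chi(x;d)$, with $d$ from $D$, having the following property. In every limit structure, every instance of $\chi$ defines a set of configurations whose $F$-fibres have dimension less than $w(E\setminus F)$, for all $F\subsetneq E$.

We claim that "$\chi(x;y)$ and $x$ is realized" is finitary. Otherwise some instance has an infinite sequence of distinct solutions. Pass to a subsequence in which each position is either constant or takes distinct values. The set $F$ of constant positions is proper. After further thinning, the nonconstant parts share no sites. They are realized configurations in a base-definable set of dimension less than $w(E\setminus F)$, contradicting (P1).

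The claim gives $\bigcup E\subseteq\operatorname{cl}D=D$, a contradiction. ∎

An *isomorphism* between subsets of two limit structures is a bijection that preserves all base formulas, including sentences, and the states of all sites.

**Proposition 7.** *Let $f:C\to C'$ be an isomorphism between closed subsets of limit structures $\mathcal M$ and $\mathcal M'$. For every closed $D\supseteq C$, the map $f$ extends to an isomorphism from $D$ onto a closed subset of $\mathcal M'$.*

*Proof.* Let $\mathcal E$ be the set of edges contained in $D$ and outside $C$. For a finite tuple $b$ from $D$, define
$$d(b)=\inf\{\delta(bE/C)-w(E):E\subseteq\mathcal E\text{ finite}\}\ \ge0.$$
We seek a map $g:D\to\mathcal M'$ extending $f$ such that:

1. $g$ preserves base formulas;
2. $g$ preserves the state of every site in $D$ whose weight belongs to $\Gamma$;
3. $\delta^+(g(b)/C')\ge d(b)$ for every finite tuple $b$ from $D$.

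Condition 3 says that $g(b)$ avoids all $C'$-definable sets of dimension less than $d(b)$. Thus the conditions form a partial type over $C'$ in countably many variables. By saturation, it suffices to satisfy them on an arbitrary finite tuple $x$ from $D$.

Let $\Lambda$ consist of the sites in $x$ that are outside $C$ and have weight in $\Gamma$. Let $E\subseteq\Lambda$ be its edges. Since $C$ is closed, $\delta(J/C)\ge w(J)$ for all $J\subseteq\Lambda$.

Transport $\operatorname{tp}(x/C)$ by $f$ and realize it in $\mathcal M'$. By (D1), Lemma 5 applies. It gives a tuple $x'$ satisfying conditions 1 and 2, with
$$\delta^+(x'/C')\ge\delta(x/C)-w(E).$$
If $b$ is a tuple from $x$ and $b'$ is the corresponding tuple from $x'$, then (2) gives
$$\begin{aligned}
\delta^+(x'/C'b')&\le\max_{F\subseteq E}\bigl(\delta(x/CbF)-w(E\setminus F)\bigr)\\
&=\delta(x/C)-w(E)-\min_{F\subseteq E}\bigl(\delta(bF/C)-w(F)\bigr)\\
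&\le\delta(x/C)-w(E)-d(b).
\end{aligned}$$
Subtracting and using (D3), we get $\delta^+(b'/C')\ge d(b)$. So $g$ exists.

Put $D'=g(D)$. By condition 1, $D'=\operatorname{acl}D'$. Let $F$ be any finite set of edges of $\mathcal M'$ that are outside $C'$ and do not belong to $g(\mathcal E)$. For finite $b$ from $D$ and finite $E\subseteq\mathcal E$, condition 3 and inequality (3) give
$$\begin{aligned}
d(b)&\le\delta(g(b)g(E)F/C')-w(E)-w(F)\\
&\le\bigl(\delta(bE/C)-w(E)\bigr)+\delta(F/C'g(b))-w(F).
\end{aligned}$$
Taking the infimum over $E$ yields $\delta(F/C'g(b))\ge w(F)$. Taking the infimum over $b$ then yields
$$\delta(F/D')\ge w(F). \tag{5}$$

In particular, $D'$ is closed. A site contained in $D'$ has dimension $0$ over $D'$. Hence (5) also shows that every edge in $D'$ outside $C'$ belongs to $g(\mathcal E)$.

If $0\in\Gamma$, condition 2 already preserves all states. Otherwise we have shown that non-edges map to non-edges, and these have the unique state of weight $0$. Thus $g$ is an isomorphism. ∎

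*Proof of Theorem 2.* By Lemma 6 and Proposition 7, the isomorphisms between closed sets have the back-and-forth property. They therefore preserve all first-order formulas of the expanded vocabulary.

(a) Suppose that tuples $a,a'$ in two limit structures satisfy the same existential formulas. By saturation, $a\mapsto a'$ extends to a map $g$ on $\operatorname{cl}(a)$ that preserves the truth of existential formulas. In particular, $g$ is injective and preserves base formulas and states.

For a finitary $\psi$, the sets $\psi(\cdot\,;a)$ and $\psi(\cdot\,;a')$ have the same finite size, because "there are at least $m$ solutions" is existential. So $g$ maps the first onto the second. Hence $g$ is an isomorphism from $\operatorname{cl}(a)$ onto $\operatorname{cl}(a')$. It follows that $a$ and $a'$ satisfy the same first-order formulas.

Now fix a first-order $\chi(x)$ and enumerate the existential formulas as $\psi_1(x),\psi_2(x),\dots$. Consider the finite expanded structures of index at least $j$ that satisfy the first $j$ events of Section 3. For some $j$, any two tuples in such structures that agree on $\psi_1,\dots,\psi_j$ also agree on $\chi$. Otherwise ultraproducts of counterexamples would contradict the preceding paragraph.

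On all these structures, $\chi$ is equivalent to a single Boolean combination of $\psi_1,\dots,\psi_j$. The first $j$ events hold a.a.s., which proves (a).

(b) By (P1), every finite set $E$ of edges has $\delta(E/\varnothing)\ge w(E)$. Thus $\operatorname{acl}\varnothing$ is closed and contains no edge.

If two limit structures satisfy the same base sentences, there is a bijection between their sets $\operatorname{acl}\varnothing$ that preserves base formulas. When $0\in\Gamma$, these sets are empty by (A). When $0\notin\Gamma$, all their sites have the unique state of weight $0$. In either case the bijection is an isomorphism, so the two structures satisfy the same first-order sentences. Repeat the compactness argument of (a), using base sentences.

Finally, the listed events depend on the expansion only through its weights. ∎

**Remark 8 (a fixed vocabulary).** Call a set $X$ of configurations *$\eta$-primitive* if
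$$\Delta_J(X)\le\max(1/\eta,N^{w-w_J-\eta})\quad\text{for all }J\ne\varnothing.$$
In Lemma 5, (P0) was applied only to sets that are $\eta$-primitive for some rational $\eta>0$. So Theorem 2 holds for a given expansion under a weaker hypothesis. For each pattern of its states with weights in $\Gamma$, each base formula and each $\eta>0$, the gap at $w$ is needed only for the $\eta$-primitive sets of configurations defined by that formula. This is the counterpart of Shelah's irrationality condition on primitive extensions.

## 5. Necessity and proof of Theorem 1

**Lemma 9.** *Let $(M_n)$ be any base sequence, $\varphi(x;y)$ a first-order formula, and $\gamma\in\Gamma$. Suppose that $\varepsilon_n\to0$ and*
$$c=\limsup_n\Pr W_n(\varphi,\gamma,\varepsilon_n)>0.$$
*Then there are a binomial $\Gamma$-expansion and a first-order sentence $\sigma$ with $\limsup\Pr(\sigma)\ge c$ and $\limsup\Pr(\neg\sigma)\ge c$.*

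*Proof.* Increasing $\varepsilon_n$ enlarges the event, so assume $\varepsilon_n\ge(\log N)^{-1/2}$. Then $N^{\varepsilon_n}/\log N\to\infty$.

Write $X_b=\varphi(M_n;b)$. Condition on an $M_n$ in the event $W_n$, and fix a witness $b_0$. All estimates below are uniform in this choice. Fix for now an integer $k\ge1$, and put
$$\kappa=k+\tfrac12,\qquad q=N^{-\gamma-2\varepsilon_n},\qquad p=N^{-\gamma-1/\kappa}.$$
Add independent relations $S(x)$ and $T(x,u,v,z)$ of density $q$, and $R(x,z,z')$ of density $p$. Here $u,v$ have the same length as $x$, while $z,z'$ are single variables. We construct a sentence, independent of $k$, that detects the parity of $k$.

*Step 1: small sets.* Call $b$ *small* if $X_b\cap S=\varnothing$. A.a.s. $b_0$ is small, since $q|X_{b_0}|\le N^{-\varepsilon_n}$. Except with probability $N^{|y|}\exp(-N^{\varepsilon_n})=o(1)$, every small $b$ satisfies
$$|X_b|\le N^{\gamma+3\varepsilon_n}. \tag{6}$$

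*Step 2: recovering $k$.* Define
$$H(b,z,z')=\{x\in X_b:R(x,z,z')\},\qquad h=\max_{b\text{ small}}\ \min_z\ \max_{z'}|H(b,z,z')|.$$
For $b$ satisfying (6) and fixed $l$,
$$\Pr(|H(b,z,z')|\ge l)\le(p|X_b|)^l\le N^{-l/\kappa+o(1)}.$$
Choose an integer $K>\kappa(|y|+2)$. By a union bound, a.a.s. all these sets have fewer than $K$ elements.

For such $b$ and fixed $z$, the probability that some $z'$ gives $|H|\ge k+1$ is at most $N^{1-(k+1)/\kappa+o(1)}\le1/2$. These events are independent for different $z$. Except with probability $N^{|y|}2^{-N}$, every $b$ satisfying (6) therefore has a $z$ for which the event fails. Thus $h\le k$ a.a.s.

For large $n$ we have $|X_{b_0}|\ge1/\varepsilon_n\ge k$, and so
$$\Pr(|H(b_0,z,z')|\ge k)\ge\binom{|X_{b_0}|}{k}p^k(1-p)^{|X_{b_0}|}\ge N^{-k/\kappa-o(1)}.$$
The probability that some $z$ has no such $z'$ is at most $N\exp(-N^{1-k/\kappa-o(1)})=o(1)$. Hence $h=k$ a.a.s.

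*Step 3: expressing parity.* Put
$$T_{b,z}=\{(u,v):\exists x\in X_b\ T(x,u,v,z)\}.$$
The events $(u,v)\in T_{b_0,z}$ are independent as $u,v,z$ vary. Their common probability $\theta$ satisfies $\frac12N^{-3\varepsilon_n}\le\theta\le N^{-\varepsilon_n}$.

Fix a set $U$ of at most $2K$ tuples and a binary relation on $U$. The probability that this relation is not $T_{b_0,z}\cap U^2$ for any $z$ is at most
$$\exp(-N\theta^{4K^2})=\exp(-N^{1-o(1)}).$$
There are only polynomially many choices of $U$ and the relation. So a.a.s. every such relation occurs.

Consequently, for the sets $H,H'$ of Step 2 with small parameters:

- $|H|\le|H'|$ if and only if some $T_{b,z}\cap(H\times H')$ is the graph of an injection from $H$ to $H'$;
- $|H|$ is even if and only if some $T_{b,z}\cap H^2$ is the graph of a fixed-point-free involution of $H$.

These conditions are first-order and do not mention $k$ or $K$. Maxima and minima in a definable total preorder are definable. We thus obtain one sentence $\sigma$ expressing "$h$ is even".

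*Step 4: letting $k$ grow.* For each fixed $k$, the probability that $W_n$ holds and $\sigma$ gives the wrong parity of $k$ tends to $0$. Choose $k_n\to\infty$ so slowly that this remains true for both $k=k_n$ and $k=k_n+1$.

Along a subsequence on which $\Pr W_n$ tends to its upper limit, choose between these two values so that the parity alternates. Elsewhere use $k_n$. Now $p=N^{-\gamma+o(1)}$, so this is a binomial $\Gamma$-expansion with the required property. ∎

*Proof of Theorem 1.* **(1)⇒(2).** We first show, by induction, that every base formula $\varphi$ is a.a.s. equivalent to a first-order formula $\varphi^\circ$ in some binomial $\Gamma$-expansion.

That expansion itself satisfies (1). Hence, once $\varphi^\circ$ exists, Lemma 9 applied to it gives
$$\Pr W_n(\varphi,\gamma,\varepsilon_n)\to0\quad\text{for all }\gamma\in\Gamma\text{ and all }\varepsilon_n\to0. \tag{7}$$

Atomic formulas, connectives and ordinary quantifiers are immediate, using disjoint new vocabularies. Consider the formula $|\varphi(\cdot\,;y)|\ge N^\gamma$, where $\gamma\in\Gamma$ is positive. Add a fresh relation $S(x,z)$ of density $N^{-\gamma}$, and use
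$$\forall z\,\exists x\,\bigl(\varphi^\circ(x;y)\wedge S(x,z)\bigr). \tag{8}$$
Apply (7) with $\varepsilon_n=(\log N)^{-1/2}$. A.a.s. every fibre of $\varphi^\circ$ has size above $N^{\gamma+\varepsilon_n}$ or below $N^{\gamma-\varepsilon_n}$. In the first case, (8) fails with probability at most $N\exp(-N^{\varepsilon_n})$. In the second, it holds with probability at most $2^{-N}$. A union bound over $y$ completes the induction.

Condition (Z) now follows from (1).

For (G), fix $\varphi$ and $\gamma$. Given $\varepsilon>0$, the thresholds in $\Theta$ provide a base sentence $\tau$ and a number $\varepsilon'>0$ such that, for large $n$,
$$W_n(\varphi,\gamma,\varepsilon')\subseteq\{M_n\models\tau\}\subseteq W_n(\varphi,\gamma,\varepsilon).$$
Namely, $\tau$ says that some fibre has at least $\lceil1/\varepsilon\rceil$ elements and has size in $[N^r,N^{r'})$. Here $r,r'\in\Theta$ satisfy $\gamma-\varepsilon<r<\gamma<r'<\gamma+\varepsilon$, and the bound $N^r$ is omitted if $\gamma=0$.

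If (G) fails for $\varphi,\gamma$, then $\Pr(\tau)\not\to0$, so $\Pr(\tau)\to1$ by (Z). Thus $\Pr W_n(\varphi,\gamma,\varepsilon)\to1$ for every $\varepsilon>0$. The same then holds for some sequence $\varepsilon_n\to0$, contradicting (7).

If (A) fails for $\varphi$ and $m$, add a unary relation $R$ of density $1/2$. Whenever $1\le|\varphi(M_n)|\le m$, the sentence $\exists x(\varphi(x)\wedge R(x))$ has conditional probability between $1/2$ and $1-2^{-m}$. Replacing $\varphi$ by $\varphi^\circ$ contradicts (1).

**(2)⇒(3).** By Theorem 2(b) and (Z), every $\Gamma$-expansion satisfies the first-order zero–one law. Let $(M_n^+)$ be one. Its binomial $\Gamma$-expansions are $\Gamma$-expansions of $(M_n)$. So $(M_n^+)$ satisfies (1), and hence (2).

**(3)⇒(1)** is immediate from (Z).

For the last assertion, suppose that the base is deterministic and that no sentence in any binomial $\Gamma$-expansion has probabilities with lower limit $0$ and upper limit $1$. In each application of Lemma 9 above, the upper limit $c$ is then $0$ or $1$, and $c=1$ is excluded. So (7) and the induction remain valid. Applying our supposition to the sentences $\varphi^\circ$ gives (Z), and (G) follows as before. ∎

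## 6. Applications

Say that a base sequence has *definable exponents in $S\subseteq[0,\infty)$* if the following holds. For each first-order $\varphi(x;y)$, there are finitely many first-order formulas $\theta_i(y)$ and numbers $s_i\in S$ such that, for every $\varepsilon>0$, a.a.s.:

- every $b$ with $\varphi(M_n;b)\ne\varnothing$ satisfies some $\theta_i$;
- $\theta_i(b)$ implies $N^{s_i-\varepsilon}\le|\varphi(M_n;b)|\le N^{s_i+\varepsilon}$.

**Corollary 10.** *Suppose that the base has definable exponents in a set containing no positive element of $\Gamma$. If $0\in\Gamma$, suppose also that, for each $\varphi$, the fibres with $s_i=0$ a.a.s. have bounded size. Then (G) holds, and every base formula is a.a.s. equivalent to a first-order one.*

*Proof.* For first-order $\varphi$ and positive $\gamma\in\Gamma$, the statement $|\varphi(\cdot\,;y)|\ge N^\gamma$ is a.a.s. equivalent to $\bigvee_{s_i>\gamma}\theta_i(y)$. Induction eliminates the additional quantifiers. Condition (G) then follows because each formula has only finitely many exponents. ∎

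For a pure set and $\Gamma=\Gamma_\alpha$ with $\alpha$ irrational, this recovers the Shelah–Spencer law.

**Corollary 11 (finite fields).** *Let $\alpha>0$ be irrational. Expand $\mathbb F_q$ by finitely many independent random relations of density $q^{-\alpha+o(1)}$. For every first-order sentence $\sigma$, there is a ring sentence $\sigma^*$ such that*
$$\Pr(\sigma)-\mathbf 1[\mathbb F_q\models\sigma^*]\longrightarrow0$$
*as $q\to\infty$ through all prime powers. In particular, the zero–one law holds along $q=p^\ell$, with $p$ fixed and $\ell$ prime.*

*If $\alpha>0$ is rational, then along every sequence $q\to\infty$ convergence fails for some such expansion.*

*Proof.* By [CDM], each ring formula has finitely many pairs $(d,\mu)$, with $d\in\mathbb Z_{\ge0}$ and $\mu>0$, such that every nonempty fibre has size $\mu q^d+O(q^{d-1/2})$ for one of them. The parameters giving each pair are uniformly definable. Thus finite fields have definable integer exponents. Apply Corollary 10 and Theorem 2(b) with $\Gamma=\Gamma_\alpha$.

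By [Ax], the theory of an infinite ultraproduct of finite fields is determined by its subfield of algebraic elements. Along $p^\ell$ with $\ell$ prime, that subfield is always $\mathbb F_p$. So every ring sentence has an eventually constant truth value.

If $\alpha$ is rational, then $\Gamma_\alpha$ contains a positive integer $j$, and the set $\mathbb F_q^j$ violates (G). Use the last assertion of Theorem 1. A relation of density $q^{-k\alpha+o(1)}$ can be replaced by the intersection of $k$ independent relations of density $q^{-\alpha+o(1)}$. ∎

In the relational ring vocabulary, finite fields do not meet Shelah's counting hypothesis. The equation $a(ax)+x=bx$ has $q$ solutions or one, according as $b=a^2+1$ or not, and the atomic diagram of $(a,b)$ does not detect this.

**Corollary 12 (transitive structures).** *Let $(M_n)$ be deterministic structures in a finite relational vocabulary, with transitive automorphism groups and Gaifman graphs of degree $N^{o(1)}$. Suppose that every first-order sentence has an eventually constant truth value. Then, for irrational $\alpha>0$, every $\Gamma_\alpha$-expansion satisfies the zero–one law. This applies to the hypercubes.*

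*Proof.* By Gaifman locality [G], for each $\varphi(x;y)$ there is $r$ such that, within any one structure, tuples with isomorphic $r$-neighbourhoods agree on $\varphi$.

For a solution $a$ of $\varphi(x;b)$, join two entries of $ab$ if their distance is at most $2r+1$. Let $c(b)$ be the maximum, over solutions $a$, of the number of components containing no entry of $b$. Each condition $c(b)=c$ is first-order. There are at most $N^{c(b)+o(1)}$ solutions.

Conversely, take a solution attaining the maximum. Move its $c(b)$ free components one at a time by automorphisms, keeping each at distance greater than $2r+1$ from the components meeting $b$ and from those already placed. A chosen entry of each has $(1-o(1))N$ possible images. By locality, all the resulting tuples are solutions. So the exponents are definable integers, and Corollary 10 and Theorem 1 apply.

For hypercubes, Gaifman's normal form and transitivity reduce each sentence, in large dimension $d$, to a statement about one ball of fixed radius. That ball is uniformly interpretable in a pure $d$-element set, so the truth value stabilizes. ∎

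Hypercubes also lie outside Shelah's polynomial setting, since each vertex has $\log_2N$ neighbours. For the same reason, they fail (G) as soon as $0\in\Gamma$.

Finally, preservation under expansion gives information about small probabilities. Lynch proved a sharper statement for sparse random graphs; see [Sh, §0].

**Corollary 13.** *Suppose that a deterministic base satisfies (Z), (G) and (A). For every binomial $\Gamma$-expansion and every first-order sentence $\sigma$, the sequence $\beta_n=-\log_N\Pr(\sigma)$ converges in $[0,\infty]$.*

*Proof.* Otherwise choose an integer $k\ge1$ and $r\in\Theta$ with
$$\liminf\beta_n<k-r<\limsup\beta_n.$$
Give each random relation $k$ extra arguments $z$. This produces $N^k$ independent copies of the expansion, indexed by $z$. The number $Y$ of copies satisfying $\sigma$ is binomial with mean $N^{k-\beta_n}$.

By Chebyshev's and Markov's inequalities, $\Pr(Y\ge N^r)$ has upper limit $1$ and lower limit $0$. But $Y\ge N^r$ is an $\mathrm{FO}_\Gamma$-sentence of a binomial $\Gamma$-expansion. This contradicts Theorem 1(3). ∎

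## References

- [Ax] J. Ax, The elementary theory of finite fields, *Ann. of Math.* 88 (1968), 239–271.
- [B] J. T. Baldwin, Expansions of geometries, *J. Symbolic Logic* 68 (2003), 803–827.
- [BS] J. T. Baldwin and S. Shelah, Randomness and semigenericity, *Trans. Amer. Math. Soc.* 349 (1997), 1359–1376.
- [CDM] Z. Chatzidakis, L. van den Dries and A. Macintyre, Definable sets over finite fields, *J. Reine Angew. Math.* 427 (1992), 107–135.
- [DGH] A. Dawar, E. Grädel and M. Hoelzel, Convergence and nonconvergence laws for random expansions of product structures, in *Fields of Logic and Computation III*, Springer, 2020.
- [G] H. Gaifman, On local and non-local properties, in *Proceedings of the Herbrand Symposium*, North-Holland, 1982, 105–135.
- [H] E. Hrushovski, On pseudo-finite dimensions, *Notre Dame J. Formal Logic* 54 (2013), 463–495.
- [JLR] S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
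- [K] V. Koponen, Random expansions of finite structures with bounded degree, arXiv:2401.04802.
- [KS] M. Kaufmann and S. Shelah, On random models of finite power and monadic logic, *Discrete Math.* 54 (1985), 285–293.
- [L] J. F. Lynch, Almost sure theories, *Ann. Math. Logic* 18 (1980), 91–135.
- [MiS] M. Mirabi and S. Shelah, Limit laws for component-pruned sparse random graphs and percolated tori, arXiv:2607.11033.
- [Sh] S. Shelah, 0–1 laws (Sh550), arXiv:math/9804154.
- [SS] S. Shelah and J. Spencer, Zero-one laws for sparse random graphs, *J. Amer. Math. Soc.* 1 (1988), 97–115.
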